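\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newtheorem{obs}{Observation}
\newcommand{\eps}{\varepsilon}

\title{Listing All Maximal Cliques in Sparse Graphs in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Eppstein, L\"offler, and Strash list the maximal cliques of an $n$-vertex graph of degeneracy $d$ in time $O(dn3^{d/3})$. We give a deterministic algorithm that takes polynomial space and time $O(\mu+(n-d)2^{d/2})$, where $\mu$ is the number of maximal cliques of the input. Cliques are reported in the tree-like form of Tomita et al.; writing them in full adds only their total size. The algorithm is worst-case optimal, and it is optimal on every input with at least $(n-d)2^{d/2}$ maximal cliques. We also prove that the algorithm of Eppstein et al.\ itself runs in the worst-case optimal time $O((n-d)3^{d/3})$. Finally, we answer their question about random vertex orders: with a random order, the dependence on $d$ becomes $2^{(1+o(1))d}$.
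\end{abstract}

\section{Introduction}

Maximal cliques serve as models of communities in social networks and of complexes in protein interaction networks, and applications often call for all of them. The usual tool is the backtracking algorithm of Bron and Kerbosch~\cite{BK}. Tomita et al.~\cite{TTT} proved that, with a suitable pivoting rule and output in a tree-like form, it takes time $O(3^{n/3})$. Up to a constant factor, this is the largest number of maximal cliques that an $n$-vertex graph can have~\cite{MM}.

The graphs in these applications tend to be sparse. Eppstein, L\"offler, and Strash~\cite{ELS} therefore took the degeneracy $d$ as a parameter. They showed that the number $\mu$ of maximal cliques is $O((n-d)3^{d/3})$, and that the Bron--Kerbosch algorithm runs in time $O(dn3^{d/3})$ if its outermost loop follows a degeneracy ordering. This bound, also quoted as $O(d(n-d)3^{d/3})$~\cite{SAS}, is to our knowledge still the best one in terms of $n$ and $d$.

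It leaves two gaps. First, it exceeds the largest possible number of cliques by a factor of $d$. Printing every clique in full would cost this factor too, but the analysis incurs it even when nothing is printed. Second, the bound does not improve when the input has fewer cliques. Output-sensitive algorithms~\cite{CGMV,Man19,Man26} address the second gap, at the price of a polynomial factor for each clique.

Our results are the following.
\begin{itemize}
\item All maximal cliques of a graph with $m$ edges can be listed in time $O(\mu+(n-d)2^{d/2})$ and space $O(n+m)+d^{O(1)}$ (Theorem~\ref{thm:main}). If they must be written in full, $\mu$ is replaced by the size of the output. Since $2^{1/2}<3^{1/3}$, under either convention the time is linear in the output, plus a term exponentially smaller than the bound of~\cite{ELS}.
\item The algorithm of~\cite{ELS}, which is much simpler and needs only linear space, runs in time $O((n-d)3^{d/3})$. This is worst-case optimal for all $n>d$ (Theorem~\ref{thm:bk}).
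\item Eppstein et al.\ asked whether a random order would do about as well as a degeneracy ordering. Every order gives time $O(d^2n2^d)$, but there are graphs on which a random order, used in all loops, causes $n2^{d-o(d)}$ recursive calls in expectation (Theorem~\ref{thm:random}).
\end{itemize}

\section{Preliminaries}

We use a RAM with words of $O(\log n)$ bits. We write $\Gamma(v)$ for the neighborhood of a vertex $v$ of the input graph $G$, and $\Gamma(R)$ for the common neighborhood of a set $R$. As in~\cite{TTT}, an algorithm keeps its current clique on a stack, and its output is the sequence of operations ``push $v$'', ``pop'', and ``report the current clique''.

\subsection{Degeneracy}

The \emph{degeneracy} of $G$ is the least $d$ for which the vertices can be ordered so that each has at most $d$ later neighbors. Such a \emph{degeneracy ordering} can be found in linear time (see~\cite{ELS}). We fix one, and let $P_v$ and $X_v$ be the sets of later and earlier neighbors of $v$. The lists $P_v$ let us test adjacency in time $O(d)$. We assume $d\ge1$, and use freely that cliques have at most $d+1$ vertices, that $m\le dn$, and that $n\le(d+1)(n-d)$.

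A \emph{candidate at $v$} is a maximal clique of $G[\{v\}\cup P_v]$. The following immediate facts also underlie the algorithms of Manoussakis~\cite{Man19,Man26}.

\begin{obs}\label{obs:suffix}
The maximal cliques of $G$ with first vertex $v$ are the candidates at $v$ that are not contained in $\Gamma(x)$ for any $x\in X_v$. If a maximal clique $M$ of $G$ contains a candidate $C$ at $v$, then $C$ is the suffix of $M$ that starts at $v$.
\end{obs}

\subsection{The Bron--Kerbosch Algorithm}\label{sec:bk}

A call of the Bron--Kerbosch algorithm receives a clique $R$ and a partition of $\Gamma(R)$ into sets $P$ and $X$. It lists the maximal cliques $C$ with $R\subseteq C\subseteq R\cup P$. If $P\cup X$ is empty, it reports $R$. Otherwise it picks a \emph{pivot} $u\in P\cup X$, and for each $w\in P\setminus\Gamma(u)$ in turn it recurses on $R\cup\{w\}$, $P\cap\Gamma(w)$, $X\cap\Gamma(w)$ and then moves $w$ from $P$ to $X$. This is correct for any pivot. The rule of Tomita et al.\ picks one that minimizes $|P\setminus\Gamma(u)|$; note that $u\notin\Gamma(u)$.

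Algorithm BronKerboschDegeneracy of~\cite{ELS} uses this rule and makes one initial call for each vertex $v$, with $R=\{v\}$, $P=P_v$, and $X=X_v$. By~\cite[Sect.~3]{ELS}, the initial calls can be set up in total time $O(n+dm)$, and a call then costs
\begin{equation}\label{eq:call}
O\bigl((|P|+1)^2(|P|+|X|+1)\bigr),
\end{equation}
not counting its descendants. Eppstein and Strash~\cite{ES} implement this in $O(n+m)$ space.

\section{The Algorithm}

We first partition the candidates into fewer than $2^{d/2}$ Cartesian products per vertex. We then remove from each product the candidates that are not maximal in $G$. There can be $\Theta(d\mu)$ of these, so we cannot afford to visit them one at a time. A counting argument will show that they can be discarded in large groups.

Throughout this section, $\eps=10^{-4}$ and $\ell=\lceil\eps d\rceil$. We assume that $d$ exceeds a large constant, since otherwise the algorithm of~\cite{ELS} already takes time $O(n-d)$.

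\subsection{Boxes}

\begin{definition}[box]
Let $R,D_1,\dots,D_k$ be disjoint vertex sets, where $k\ge0$ and each $D_i$ is an independent set of size $2$, $3$, or $4$. If all sets $R\cup\{a_1,\dots,a_k\}$ with $a_i\in D_i$ are cliques, we call the family of these sets a \emph{box} with \emph{coordinates} $1,\dots,k$. A \emph{sub-box} is obtained by replacing each $D_i$ by a nonempty subset. A coordinate is \emph{free} in the sub-box if its subset has at least two vertices.
\end{definition}

\begin{lemma}\label{lem:boxes}
The maximal cliques of a $p$-vertex graph $H$ can be partitioned into at most $1.41^p$ boxes, which can be generated in time $1.41^pp^{O(1)}$ and space $p^{O(1)}$.
\end{lemma}

\begin{proof}
We run the Bron--Kerbosch recursion on $H$ with a different choice of pivots. In a call, let $F$ be the complement of $H[P\cup X]$, with the edges inside $X$ omitted. Let $N[u]$ be the closed neighborhood of $u$ in $F$, and let $\kappa(u)=|N[u]\cap P|$. The call must find the sets $R\cup I$ for which $I\subseteq P$ is independent in $F$ and meets every $N[u]$.

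A component of $F$ is \emph{finished} if it is a complete graph on at most four vertices, all in $P$. If every component is finished, the solutions form a box, which we output. Otherwise we take an unfinished component $K$, let $\kappa$ be the minimum of $\kappa(u)$ over $K$, and use a minimizer as the pivot. This gives $\kappa$ branches.

Let $\lambda=1.41$, and give a call the measure $|P|+\frac34|X|$. The branch on $w$ lowers the measure by $\kappa(w)\ge\kappa$, plus $\frac34$ for each vertex of $N[w]\cap X$, plus $\frac14$ for each earlier branch vertex outside $N[w]$. We show that the decreases $\delta_i$ in the branches can be made to satisfy $\sum_i\lambda^{-\delta_i}\le1$. For $\kappa\le1$ and for $\kappa\ge5$ this follows from $\kappa\le\lambda^\kappa$. So let $\kappa\in\{2,3,4\}$.

Suppose first that $K$ meets $X$ or contains a vertex that is not a minimizer. If some minimizer is in $X$, we use it as the pivot. If not, then by connectivity some minimizer $u\in P$ is adjacent in $F$ to a non-minimizer $z$, and we use $u$. In both cases some branch lowers the measure by at least $\kappa+\frac34$: every branch in the first case, and in the second case the branch on $u$ if $z\in X$, or the branch on $z$ if $z\in P$. This suffices, because $\lambda^{-3/4}<0.78$ and $\kappa-1+0.78<\lambda^\kappa$ for $\kappa=2,3,4$.

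Otherwise $K\subseteq P$ is connected, $(\kappa-1)$-regular, and not complete, so $\kappa\ne2$. If $\kappa=4$, two of the branch vertices are nonadjacent in $F$, and $3+\lambda^{-1/4}<3.92<\lambda^4$. If $\kappa=3$, then $K$ is a cycle of length $L\ge4$. In this case we branch instead on all maximal independent sets of the cycle, and each branch lowers the measure by $L$. These are the sets whose consecutive elements are two or three steps apart, so they are easy to generate. Their number satisfies $\pi_L=\pi_{L-2}+\pi_{L-3}$, with $\pi_4=2$ and $\pi_5=\pi_6=5$~\cite{Fur}, and hence $\pi_L\le\lambda^L$ by induction.

The measure starts at $p$ and is never negative, so the recursion has at most $\lambda^p$ leaves. Its depth is at most $p$.
\end{proof}

Call a box \emph{small} if it has fewer than $\ell$ coordinates, and \emph{anchored} if the first $\ell$ vertices of $R\cup D_1\cup\dots\cup D_k$ in the degeneracy ordering all belong to $R$.

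\begin{lemma}\label{lem:anchor}
The candidates at $v$ can be partitioned into at most $\nu=1.41^d\binom{d+1}{\ell}$ boxes, each small or anchored, in time $\nu d^{O(1)}$ and space $d^{O(1)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:boxes} to $G[P_v]$ and add $v$ to each set $R$. Split every box that is not small according to the set $A$ of the first $\ell$ vertices of a member. Prescribing $A$ forces the vertices of $A$ and forbids all other vertices that precede the last vertex of $A$. These conditions restrict each coordinate separately. Each nonempty part is therefore an anchored box, once the sets $D_i$ that have shrunk to one vertex are moved into $R$.
\end{proof}

\subsection{Counting the Rejected Candidates}

Let $B$ be one of the boxes at $v$, and let $\mu_B$ be the number of maximal cliques of $G$ in $B$. For $x\in X_v$ let $B_x=\{C\in B: C\subseteq\Gamma(x)\}$, and let $X_B$ be the set of those $x$ for which $B_x\ne\emptyset$. Sums over $x$ will range over $X_B$. For $x\in X_B$, the family $B_x$ is the sub-box given by the sets $D_i\cap\Gamma(x)$. Define
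\[
W_x=\{i: D_i\not\subseteq\Gamma(x)\},\qquad E_x=B_x\setminus\bigcup_{y\in P_x\cap X_B}B_y .
\]
We must reject exactly the candidates in $\bigcup_xB_x$. This union equals $\bigcup_xE_x$, because a rejected candidate $C$ lies in $E_x$ for the last $x$ with $C\in B_x$.

\begin{lemma}\label{lem:count}
Summing over all anchored boxes at all vertices,
\[
\sum_B\sum_x|B_x|\le d^2\mu\qquad\text{and}\qquad\sum_B\sum_x|E_x|\,|W_x|=O(d\mu).
\]
\end{lemma}

\begin{proof}
For $C\in B_x$, extend $C\cup\{x\}$ to a maximal clique $M$ of $G$. By Observation~\ref{obs:suffix}, $M$ and its two vertices $x$ and $v$ determine $C$, and hence $B$. The first sum is therefore at most $\binom{d+1}2\mu$.

Now let $C\in E_x$ and $i\in W_x$, and choose $a\in D_i\setminus\Gamma(x)$. The vertex $x$ immediately precedes $v$ in $M$, since a vertex $y\in M$ between them would satisfy $y\in P_x\cap X_B$ and $C\in B_y$. The vertex $a$ is not in $M$, and it has exactly one non-neighbor in $C$, namely the vertex of $C\cap D_i$. Thus $x$ is the second-to-last non-neighbor of $a$ in $M$. It follows that the pair $(M,a)$ determines $x$, and then $v$, $C$, $B$, and $i$.

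It remains to count these pairs. As $B$ is anchored, the first $\ell$ vertices of $C$ precede $a$ and are adjacent to it. They are consecutive in $M$, so the position in $M$ of one of them is a multiple of $\ell$. Hence $a$ is a later neighbor of one of at most $(d+1)/\ell$ vertices that depend only on $M$. Each $M$ thus occurs in at most $d(d+1)/\ell=O(d)$ pairs.
\end{proof}

\subsection{Processing a Box}

Fix a box $B$ with $k\ge\ell$ coordinates. By Lemma~\ref{lem:count}, we may spend time $O(1/d^2)$ on each member of each $B_x$, and $O(|W_x|/d)$ on each member of each $E_x$.

Let $J$ be a set of $r$ coordinates, to be chosen later. A \emph{slice} is a sub-box obtained by fixing a vertex in every coordinate outside $J$. There are at most $2^{-r}|B|$ slices. At most $2^{-|J\cap F_x|}|B_x|$ of them meet $B_x$, where $F_x$ is the set of free coordinates of $B_x$.

Within each slice we cover $E_x$ by a few sub-boxes. For $y\in P_x\cap X_B$ let $W_{xy}=\{i: D_i\cap\Gamma(x)\not\subseteq\Gamma(y)\}$. Call $y$ \emph{narrow} for $x$ if $|W_{xy}\cap J|\le3$, and \emph{wide} otherwise, and put
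\[
\rho_x(J)=\sum_{y\text{ wide for }x}|B_x\cap B_y| .
\]

\begin{lemma}\label{lem:pieces}
Given $x$ and a slice $S$ that meets $B_x$, we can find in time $d^{O(1)}$ disjoint sub-boxes of $B_x\cap S$, called \emph{pieces}, that cover $E_x\cap S$. The total size $e_x(J)$ of the pieces of $x$ in all slices satisfies
\[
|E_x|\le e_x(J)\le|E_x|+\rho_x(J)+|B_x|/d^2 .
\]
\end{lemma}

\begin{proof}
Start with the single sub-box $B_x\cap S$ and perform $t=\lceil128\ln d\rceil$ rounds. In a round, for each current sub-box $Q$ that meets $B_y$ for some narrow $y$, take the first such $y$. Split $Q$ into at most $4^3$ parts of equal size by fixing the coordinates in $W_{xy}\cap J$ in all ways, and discard the parts contained in $B_y$. In each part all coordinates of $W_{xy}$ are fixed, so a part that meets $B_y$ is contained in $B_y$. Hence at least $1/64$ of $Q$ is discarded.

The pieces are the at most $64^t=d^{O(1)}$ sub-boxes that remain. No member of $E_x$ is ever discarded. The pieces that still meet $B_y$ for a narrow $y$ have total size at most $(63/64)^t|B_x\cap S|\le|B_x\cap S|/d^2$. Every member of any other piece lies in $E_x$, or in $B_y$ for a wide $y$.
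\end{proof}

\begin{lemma}\label{lem:slices}
There is a constant $\alpha$, independent of $r$, such that given $X_B$ and $J$ we can list the maximal cliques of $G$ in $B$ in time
\[
O\Bigl(\mu_B+d^\alpha2^{-r}|B|+d^\alpha4^{\eps r/8}\sum_x2^{-|J\cap F_x|}|B_x|+\frac1r\sum_xe_x(J)\,|W_x\cap J|\Bigr).
\]
The procedure uses an initially blank table of size $O(4^r)$ and $O(|X_B|)+d^{O(1)}$ further space.
\end{lemma}

\begin{proof}
We backtrack over the coordinates outside $J$, keeping the vertices $x$ that are compatible with the current choices in a prefix of an array. This produces each slice together with the vertices $x$ for which it meets $B_x$. It takes time $d^{O(1)}$ per slice and per such pair of a slice and a vertex, including the time to push and pop the vertices common to the slice.

For a slice $S$, choose an order $j_1,\dots,j_r$ of $J$. Consider the tree that splits $S$ on coordinate $j_r$, then on $j_{r-1}$, and so on. A node of height $h$ is a sub-box in which $j_1,\dots,j_h$ are unrestricted and all other coordinates are fixed. We address the node in the table by $h$ and a base-4 numeral.

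Let $h_x$ be the largest $h\le r$ such that $j_1,\dots,j_h\notin W_x$. A node of height $h_x$ that meets $B_x$ is contained in $B_x$. For each $x$ and each piece $Q$ of $x$ in $S$, we mark the nodes of height $h_x$ that meet $Q$. We do this by backtracking over the free coordinates of $Q$ among $j_{h_x+1},\dots,j_r$, which takes constant time per mark after $d^{O(1)}$ preparation.

The marked nodes cover exactly the rejected candidates in $S$. We search the tree from the root, turn back at marked nodes, and report the unmarked leaves that we reach. Every internal node has between two and four children, so the search takes time linear in the number of marks and reports. We then erase the marks, using a list of the distinct marked nodes.

It remains to choose the order so that there are few marks. A piece $Q$ of $x$ makes one mark if $W_x\cap J=\emptyset$, and at most $4^{\eps r/8}$ marks if it has fewer than $\eps r/8$ free coordinates. Consider any other piece, and let $Z\subseteq J$ be the union of $W_x\cap J$ and the set of free coordinates of $Q$. Let $g_Q$ be the number of elements of $Z$ that precede all of $W_x\cap J$ in the order. These are free coordinates among $j_1,\dots,j_{h_x}$, so $Q$ makes at most $2^{-g_Q}|Q|$ marks. The event $g_Q=s$ requires the $(s+1)$st element of $Z$ to lie in $W_x$. For a uniformly random order we therefore have
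\[
\mathbb E\bigl[2^{-g_Q}\bigr]\le\sum_{s\ge0}2^{-s}\,\frac{|W_x\cap J|}{|Z|}\le\frac{16\,|W_x\cap J|}{\eps r}.
\]

We find an order for which $\sum_Q2^{-g_Q}|Q|$, taken over these pieces in $S$, is at most its expectation. To do so we fix $j_1,j_2,\dots$ by the method of conditional expectations. Given a prefix of the order, either $g_Q$ is determined, or all $w=|W_x\cap J|$ elements of $W_x\cap J$ and some number $f$ of other elements of $Z$ are still unplaced. In the latter case $g_Q$ grows by at least $s\le f$ with probability $\binom fs/\binom{f+w}s$. So each conditional expectation, an integer multiple of $1/(2^rr!)$, can be computed exactly in time $d^{O(1)}$ per piece. We regenerate the pieces for each of the at most $r^2$ prefixes tried, rather than storing them.

Summing over all slices gives the stated bound. Since $r\le d$, none of the exponents in the factors $d^{O(1)}$ depends on $r$.
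\end{proof}

We now set $r=\lceil4(\alpha+2)\eps^{-1}\ln d\rceil$. Then $d^\alpha2^{-r}\le d^\alpha e^{-\eps r/4}\le d^{-2}$ and $4^r=d^{O(1)}$. Also $r\le k$, because $d$ is large.

\begin{lemma}\label{lem:onebox}
The maximal cliques of $G$ in $B$ can be listed in space $O(|X_v|)+d^{O(1)}$ and time
\[
O\Bigl(\mu_B+\frac1{d^2}\sum_x|B_x|+\frac1d\sum_x|E_x|\,|W_x|\Bigr)+(|X_v|+1)\,4^\ell d^{O(\log d)} .
\]
\end{lemma}

\begin{proof}
Define
\begin{align*}
\Psi(J)&=\sum_x\Bigl(d^\alpha4^{\eps r/8}2^{-|J\cap F_x|}|B_x|+\rho_x(J)\Bigr),\\
\Lambda&=\frac1{d^2}\sum_x|B_x|+|X_v|\,d^\alpha4^{\eps r/8}4^\ell .
\end{align*}
A cost of $O(\Lambda)$ is within the claimed bound. So is the term $d^\alpha2^{-r}|B|$ of Lemma~\ref{lem:slices}, because $|B|\le\mu_B+\sum_x|B_x|$.

We first show that the average of $\Psi(J)$ over all $r$-element sets $J$ is $O(\Lambda)$. If $|F_x|<\ell$, then $|B_x|\le4^\ell$. If $|F_x|\ge\ell$, then by Maclaurin's inequality the average of $2^{-|J\cap F_x|}$ is at most $(1-|F_x|/(2k))^r\le e^{-\eps r/2}$. As $4^{\eps r/8}\le e^{\eps r/4}$, the first term for such an $x$ has average at most $|B_x|/d^2$. For the second term, let $w=|W_{xy}|$. Then $|B_x\cap B_y|\le(3/4)^w|B_x|$, and $y$ is wide for at most a fraction $\binom w4(r/k)^4$ of the sets $J$. There are at most $d$ vertices $y$, and $(3/4)^w\binom w4$ is bounded. Hence $\rho_x(J)$ has average $O(d(r/k)^4|B_x|)=O(|B_x|/d^2)$.

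There are $d^{O(\log d)}$ sets $J$. Computing $X_B$, or one value of $\Psi$, takes time $(|X_v|+1)d^{O(1)}$. We can therefore find by exhaustive search a set $J_1$ with $\Psi(J_1)=O(\Lambda)$. We generate the slices and pieces for $J_1$, without marking or reporting anything, and accumulate for each coordinate $i$ the number
\[
\omega_i=\sum_{x:\,i\in W_x}e_x(J_1).
\]
This takes time $O(d^\alpha2^{-r}|B|+\Lambda)$.

A second exhaustive search finds the set $J_2$ that minimizes $\Psi(J)+\frac1r\sum_{i\in J}\omega_i$. The minimum is at most the average, so by Lemma~\ref{lem:pieces} and $|W_x|\le k$,
\[
\Psi(J_2)+\frac1r\sum_{i\in J_2}\omega_i
\le O(\Lambda)+\frac1k\sum_xe_x(J_1)|W_x|
\le O(\Lambda)+\frac1{\eps d}\sum_x|E_x|\,|W_x| .
\]
We apply Lemma~\ref{lem:slices} with $J_2$. Its third term is at most $\Psi(J_2)$. Lemma~\ref{lem:pieces} gives $e_x(J_2)\le e_x(J_1)+\rho_x(J_2)+|B_x|/d^2$, so its last term is at most $\frac1r\sum_{i\in J_2}\omega_i+\Psi(J_2)+\Lambda$. Both are within the claimed bound.
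\end{proof}

\begin{theorem}\label{thm:main}
The $\mu$ maximal cliques of a graph with $n$ vertices, $m$ edges, and degeneracy $d$ can be listed deterministically, each exactly once, in time $O(\mu+(n-d)2^{d/2})$ and space $O(n+m)+d^{O(1)}$.
\end{theorem}

\begin{proof}
For each vertex $v$ we generate the boxes of Lemma~\ref{lem:anchor} one at a time. In a small box we test each of the at most $4^\ell$ members against each vertex of $X_v$. To every other box we apply Lemma~\ref{lem:onebox}. Correctness follows from Observation~\ref{obs:suffix}. By Lemma~\ref{lem:count}, the total time is
\[
O(\mu)+(n+m)\,\nu\,4^\ell d^{O(\log d)} .
\]
The binary entropy of $\eps$ is less than $0.0015$, so $\nu4^\ell=O((1.41\cdot2^{0.0017})^d)=O(1.412^d)$. Since $n+m\le(d+1)^2(n-d)$ and $1.412<\sqrt2$, the second term is $O((n-d)2^{d/2})$.
\end{proof}

As $(n-d)2^{d/2}=O(2^{n/2})$, the theorem also sharpens the $O(3^{n/3})$ bound of~\cite{TTT} for arbitrary graphs.

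\begin{corollary}
The maximal cliques of any $n$-vertex graph can be listed in polynomial space and time $O(\mu+2^{n/2})$.
\end{corollary}

\section{Worst-case Bounds on the Bron--Kerbosch Algorithm}

\subsection{The Degeneracy Ordering}

The analysis in~\cite{ELS} charges $3^{d/3}$ to a vertex $x$ for each of the up to $d$ sets $X_v$ that contain it. We show that the true charges are bounded by a geometric series. Let $\beta=3^{1/3}$, $\theta=1.05$, and $\gamma=\beta/\theta>1.37$.

\begin{lemma}\label{lem:tree}
Let each node of a rooted tree have an integer size $p\ge0$ and a potential $\Phi\ge\gamma^p$. Suppose that sizes strictly decrease from parent to child, and that the potentials of the children of a node sum to at most its own. Then the sum of $(p+1)^3$ over all nodes is $O(\Phi_0)$, where $\Phi_0$ is the potential of the root.
\end{lemma}

\begin{proof}
No node of size $p$ is an ancestor of another, so their potentials sum to at most $\Phi_0$, and there are at most $\gamma^{-p}\Phi_0$ of them. The series $\sum_p(p+1)^3\gamma^{-p}$ converges.
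\end{proof}

\begin{lemma}\label{lem:x}
Let $x\in X_v$. In the recursion tree of the initial call for $v$, the sum of $(|P|+1)^3$ over the calls with $x\in X$ is $O(\gamma^{|P_v|}\theta^{|P_v\cap\Gamma(x)|})$.
\end{lemma}

\begin{proof}
These calls form a subtree containing the root. We apply Lemma~\ref{lem:tree} with size $|P|$ and potential $\gamma^{|P|}\theta^{|P\cap\Gamma(x)|}$.

Consider a call with $k$ children. By the pivot rule, $|P\setminus\Gamma(w)|\ge k$ for every $w\in P$. Let $w_1,\dots,w_j$, where $j\le k$, be the branch vertices adjacent to $x$, in the order in which they are processed. Only their calls retain $x$. In the call for $w_i$, the set $P$ has lost at least $k$ vertices, among them $w_1,\dots,w_i$. The ratio of the potential of this call to that of its parent is thus at most $\gamma^{-k}\theta^{-i}=\theta^{k-i}/\beta^k$.

These ratios sum to at most $\sigma_k/\beta^k$, where $\sigma_k=1+\theta+\dots+\theta^{k-1}$. We have $\sigma_1<\beta$, $\sigma_2=2.05<\beta^2$, $\sigma_4<4.32<\beta^4$, and $\sigma_{k+1}=\theta\sigma_k+1\le1.3\,\sigma_k$ for $k\ge4$. This settles all $k\ne3$.

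For $k=3$ and $j\le2$, the sum is at most $(\theta^2+\theta)/3<1$. Let $k=j=3$. If $w_1,w_2,w_3$ are pairwise nonadjacent, each child loses all three, and each ratio is at most $(\gamma\theta)^{-3}=1/3$. Otherwise some $w_i$ is adjacent to an earlier branch vertex. Its call loses that vertex as well as three non-neighbors of $w_i$, which divides the bound on its ratio by $\gamma$. The sum is then at most $(\theta^2+\theta+1/\gamma)/3<1$.
\end{proof}

\begin{theorem}\label{thm:bk}
\emph{BronKerboschDegeneracy} runs in time $O((n-d)3^{d/3})$. For all $n>d$, this is optimal on the $n$-vertex graphs of degeneracy at most $d$.
\end{theorem}

\begin{proof}
Setting up the initial calls takes time $O(d^3(n-d))$. Let $d_v$ be the minimum of $d$ and the number of vertices after $v$. Then $\sum_v\beta^{d_v}=(n-d)\beta^d+\sum_{i<d}\beta^i=O((n-d)\beta^d)$, so it is enough to charge $O(\beta^{d_v})$ to each vertex $v$.

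For a call in the recursion tree of $v$, let $q=|(P\cup X)\cap P_v|$. By~\eqref{eq:call}, the call costs
\[
O\bigl((q+1)^3+(|P|+1)^2\,|X\cap X_v|\bigr).
\]
If the call has $k$ children, then by the pivot rule $q$ drops by at least $k$ in each of them. Since $k\le\beta^k$ for all integers $k$, Lemma~\ref{lem:tree} applies with size $q$ and potential $\beta^q$. The first terms therefore sum to $O(\beta^{d_v})$, which we charge to $v$.

We charge the second term to the vertices $x\in X\cap X_v$. Let $v$ be the $i$th later neighbor of $x$. Then $|P_v|\le d_v\le d_x$. Moreover $|P_v\cap\Gamma(x)|\le d_x-i$, because this set consists of neighbors of $x$ that come after $v$. By Lemma~\ref{lem:x}, the total charge to $x$ is
\[
O\Bigl(\sum_{i\ge1}\gamma^{d_x}\theta^{d_x-i}\Bigr)=O(\beta^{d_x}).
\]

For the lower bound take, as in~\cite{ELS}, a complete multipartite graph. It has one part of size $n-d$, $\lfloor d/3\rfloor$ parts of size three, and $d\bmod3$ parts of size one. Its degeneracy is at most $d$, and it has $(n-d)3^{\lfloor d/3\rfloor}$ maximal cliques.
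\end{proof}

\subsection{Arbitrary and Random Orderings}

To \emph{run the algorithm with an order} of the vertices will mean to use that order in place of the degeneracy ordering for the initial calls, and to follow it also in the loop of every recursive call. Pivots are still chosen by the rule of Tomita et al., with ties broken arbitrarily.

Our lower bound steers the pivot rule toward useless pivots by means of large classes of twin vertices. Kobayashi and Kurita~\cite{KK} use this device to show that the algorithm is not output-polynomial. To reach the base $2$, we arrange the classes in stages, so that each class is adjacent to only $o(d)$ of the pivots.

\begin{theorem}\label{thm:random}
With any order, the algorithm can be implemented in time $O(d^2n2^d)$. For all large $d$ and all $n\ge n_0(d)$, where $n_0(d)=2^{O(\sqrt d)}$, there is an $n$-vertex graph of degeneracy at most $d$ on which a uniformly random order causes $n2^{d-o(d)}$ calls in expectation.
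\end{theorem}

\begin{proof}
We treat the two claims in turn.

\paragraph{An Upper Bound.}
Different calls have different cliques $R$, and there are at most $n2^d$ nonempty cliques. Using the lists $P_v$ of a degeneracy ordering as a data structure, a call can build $G[\Gamma(R)]$ in time $O(1+d|\Gamma(R)|)$. Within the same time it can read off the pivot and the arguments of all its children. Each pair $(R,w)$ with $w\in\Gamma(R)$ gives a clique with a distinguished vertex, so $\sum_R|\Gamma(R)|\le(d+1)n2^d$.

\paragraph{A Lower Bound.}
Let $b=2\lfloor\frac18\log_2d\rfloor$, $g=\lfloor\sqrt d\rfloor$, and $L=\lfloor(d-d^{3/4})/(gb+1)\rfloor$. Start with a clique $K$ divided into $L$ \emph{stages}. Stage $j$ consists of $g$ \emph{blocks} of $b$ vertices and one \emph{gate} $z_j$. Let $N_j=d^{8(L-j)+4}$, and add the following vertices for each $j$.
\begin{itemize}
\item For each block $D$ of stage $j$ and each $T\subset D$ of size $b/2-1$, a vertex joined to $(K\setminus D)\cup T$. These vertices form a set $U_j$ of size at most $g2^b\le d^{3/4}$.
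\item A vertex $t_j$ joined to $K\setminus\{z_j\}$.
\item A class $Y_j$ of $N_j$ vertices, each joined to $(K\setminus\{z_j\})\cup U_j$.
\item For each $w\in K$, a class $Y_{j,w}$ of $d^4N_j$ vertices, each joined to $(K\setminus\{z_j,w\})\cup U_j\cup\{t_j\}$.
\end{itemize}
There are no other edges. We call the vertices of these classes the \emph{weights} of stage $j$. Each weight has degree at most $|K|+|U_j|\le d$. Placing the weights first and $K$ last shows that the degeneracy is at most $d$. The number of vertices is $n_0=d^{O(L)}=2^{O(\sqrt d)}$.

Given an order, call a weight \emph{late} if it comes after all of $K$. Call the order \emph{good} if the first vertex $v_0$ of $K$ is not a gate and at least a fraction $d^{-2}$ of every class is late. A random order is good with probability $1-o(1)$. To see this, sort the vertices by independent uniform times in $[0,1]$. With probability at least $1-2/d$, all of $K$ precedes time $1-2d^{-2}$. For each of the $O(d^2)$ classes, the probability that less than a fraction $d^{-2}$ of it follows this time is at most $e^{-d^2/4}$, by Chernoff's bound. Finally, $v_0$ is a gate with probability $1/(gb+1)$.

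Fix a good order, and let $A\subset K$ contain $v_0$, all gates, and exactly half of each block. We claim that some call has $R=A$. We follow a path of calls, together with an index $j$, that satisfies three conditions:
\begin{enumerate}
\item $R\subseteq A\subseteq R\cup P$;
\item every late weight in $\Gamma(R)$ is in $P$;
\item $R$ contains all vertices of $A$ in stages before $j$, and no gate $z_i$ with $i\ge j$.
\end{enumerate}
They hold in the initial call for $v_0$ with $j=1$, and they imply $R=A$ when $j=L+1$.

Suppose that $j\le L$. No weight of an earlier stage is in $\Gamma(R)$, since $R$ contains the earlier gates. The weights of later stages and the vertices that are not weights together number $O(N_j/d^3+d^{5/4})=o(N_j/d^2)$. We compare the values of $|P\setminus\Gamma(u)|$ for the possible pivots $u\in\Gamma(R)$.
\begin{itemize}
\item For $u\in U_j$ the value is $o(N_j/d^2)$.
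\item The vertex $t_j$ is in $\Gamma(R)$. Among the classes of stage $j$ it misses only $Y_j$, so its value lies between $N_j/d^2$ and $2N_j$.
\item Every other $u$ misses a class $Y_{j,w}\subseteq\Gamma(R)$, with $w=u$ if $u\in K$ and $w=z_j$ otherwise. Its value is at least $d^2N_j$.
\end{itemize}
If some block of stage $j$ has fewer than $b/2$ vertices in $R$, then $U_j$ meets $\Gamma(R)$ and the pivot lies in $U_j$. Its non-neighbors in $A$ form a nonempty subset of a block. Otherwise the pivot is $t_j$, whose only non-neighbor in $A$ is $z_j$. In either case these non-neighbors are outside $R$, and hence in $P$. We follow the branch on the first of them, and increase $j$ if it is $z_j$. The vertices moved to $X$ before this branch are neither in $A$ nor late weights, so the three conditions persist. This proves the claim.

Since $gbL=d-O(d^{3/4})$ and $b\to\infty$, the number of sets $A$ is $\frac12\binom b{b/2}^{gL}=2^{d-o(d)}$. For $n\ge n_0$, take $\lfloor n/n_0\rfloor$ disjoint copies of the graph and pad with isolated vertices. The order induced on each copy is uniformly random and $n_0=2^{o(d)}$, so the expected number of calls is $n2^{d-o(d)}$.
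\end{proof}

\section{Comparison with Other Algorithms}

Conte et al.~\cite{CGMV} list maximal cliques in very little space with delay $\tilde O(qd(\Delta+qd))$, where $q$ is the clique number and $\Delta$ is the maximum degree. Manoussakis~\cite{Man19} removed the dependence on $\Delta$ from the time per clique by storing suffixes of the cliques already found. He recently obtained delay $O(d^{3.37})$ with space $O(q\mu)$~\cite{Man26}. These bounds are better than ours when $\mu$ is much smaller than $(n-d)2^{d/2}$. From that threshold on, Theorem~\ref{thm:main} spends constant amortized time per clique, in space independent of $\mu$. The first inequality of Lemma~\ref{lem:count} is a variant of his count of suffixes.

Wang, Yu, and Long~\cite{WYL} obtain time $O(dm+\tau m3^{\tau/3})$ for a parameter $\tau<d$ derived from the truss decomposition. Their bound is smaller than ours when $\tau$ is well below $d$. On the extremal multipartite graphs, however, $\tau\ge d-3$, and it exceeds ours by a factor of order $d^2$. They also stop branching when $X$ is empty and the complement of $G[P]$ has maximum degree two, an idea close to our finished components.

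Gaspers, Kratsch, and Liedloff~\cite{GKL} count maximal independent sets in time $O(1.3642^n)$, without listing them. The branching with marked vertices and a weighted measure in Lemma~\ref{lem:boxes} is in the style of their work. Restricting most variables so that the remaining constraints have a small decision tree, as in Lemma~\ref{lem:pieces}, is familiar from satisfiability algorithms~\cite{IMP}. Eppstein~\cite{Epp} achieves constant time per maximal independent set in graphs of bounded degree, which corresponds to listing the maximal cliques of very dense graphs.

\section{Conclusion}

The worst-case complexity of listing maximal cliques in graphs of degeneracy at most $d$ is $\Theta((n-d)3^{d/3})$. The Bron--Kerbosch algorithm attains it with a degeneracy ordering, but not with a random one. Moreover, time of this order is needed only on inputs that actually have that many maximal cliques.

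The constants in Theorem~\ref{thm:main}, including the exponent in its space bound, are very large, and we do not propose that algorithm for practical use. Nor do we claim that the base $\sqrt2$ of its additive term is optimal. If Lemma~\ref{lem:boxes} holds with a base $\lambda$ in place of $1.41$, then the same proof with a smaller $\eps$ gives time $O(\mu+(n-d)c^d)$ for every $c>\lambda$. We do not know whether some algorithm achieves this for every $c>1$.

\begin{thebibliography}{99}

\bibitem{BK}
C.~Bron and J.~Kerbosch. Algorithm 457: finding all cliques of an undirected graph. \emph{Commun. ACM} 16(9):575--577, 1973.

\bibitem{CGMV}
A.~Conte, R.~Grossi, A.~Marino, and L.~Versari. Sublinear-space bounded-delay enumeration for massive network analytics: maximal cliques. \emph{Proc. ICALP}, 2016.

\bibitem{Epp}
D.~Eppstein. All maximal independent sets and dynamic dominance for sparse graphs. \emph{ACM Trans. Algorithms} 5(4):A38, 2009.

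\bibitem{ELS}
D.~Eppstein, M.~L\"offler, and D.~Strash. Listing all maximal cliques in sparse graphs in near-optimal time. arXiv:1006.5440, 2010.

\bibitem{ES}
D.~Eppstein and D.~Strash. Listing all maximal cliques in large sparse real-world graphs. arXiv:1103.0318, 2011.

\bibitem{Fur}
Z.~F\"uredi. The number of maximal independent sets in connected graphs. \emph{J. Graph Theory} 11(4):463--470, 1987.

\bibitem{GKL}
S.~Gaspers, D.~Kratsch, and M.~Liedloff. On independent sets and bicliques in graphs. \emph{Algorithmica} 62:637--658, 2012.

\bibitem{IMP}
R.~Impagliazzo, W.~Matthews, and R.~Paturi. A satisfiability algorithm for $\mathrm{AC}^0$. \emph{Proc. SODA}, 2012.

\bibitem{KK}
Y.~Kobayashi and K.~Kurita. On the output-sensitive complexity of Bron--Kerbosch algorithms. arXiv:2612.18083.

\bibitem{Man19}
G.~Manoussakis. A new decomposition technique for maximal clique enumeration for sparse graphs. \emph{Theor. Comput. Sci.} 770:25--33, 2019.

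\bibitem{Man26}
G.~Manoussakis. Maximal clique enumeration with delay depending only on the degeneracy. arXiv:2612.50245.

\bibitem{MM}
J.~W. Moon and L.~Moser. On cliques in graphs. \emph{Israel J. Math.} 3(1):23--28, 1965.

\bibitem{SAS}
P.~San Segundo, J.~Artieda, and D.~Strash. Efficiently enumerating all maximal cliques with bit-parallelism. arXiv:1801.00202.

\bibitem{TTT}
E.~Tomita, A.~Tanaka, and H.~Takahashi. The worst-case time complexity for generating all maximal cliques and computational experiments. \emph{Theor. Comput. Sci.} 363(1):28--42, 2006.

\bibitem{WYL}
K.~Wang, K.~Yu, and C.~Long. Maximal clique enumeration with hybrid branching and early termination. arXiv:2412.08218, 2024.

\end{thebibliography}
\end{document}
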